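\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[left=2.6cm,right=2.6cm,top=2.2cm,bottom=2.4cm]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Polyharmonic problems under the sign condition]
{Classical solvability of semilinear polyharmonic Dirichlet problems under the sign condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether the sign condition $sg(x,s)\geq0$, with no growth restriction, yields classical solutions of the Dirichlet problem for $(-\Delta)^mu+g(x,u)=f$ in a smooth bounded domain of $\RR^n$. First, we allow arbitrary dependence on $x$. For $m\geq3$ the answer is affirmative exactly when $n\leq2m+2$; for $m=2$ it is affirmative when $n\leq7$ and negative when $n\geq9$. Our main result is that for $g=g(u)$ the biharmonic problem is classically solvable in every dimension, with the bound $\|u\|_\infty\leq C\|f\|_\infty$ and a constant independent of $g$. No monotonicity of $g$ and no geometric condition on the domain are needed. The same holds for $m=3$, $n\leq30$, and for every $m$ when $n\leq2m+4$. The negative answers are given by examples with $C^\infty$ data and a convex energy whose minimizer is unbounded.
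\end{abstract}

\maketitle

\section{Introduction}

In a second-order elliptic equation, an absorption term of the right sign is harmless however fast it grows. Whether this remains true for equations of higher order is an old question. Let $m\geq2$, let $\Omega\subset\RR^n$, $n\geq2$, be a bounded domain with $C^\infty$ boundary and outer normal $\nu$, and let $f\in L^\infty(\Omega)$. We consider
\begin{equation}\label{eq:P}
\begin{cases}
(-\Delta)^mu+g(x,u)=f&\text{in }\Omega,\\
u=\partial_\nu u=\dots=\partial_\nu^{m-1}u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
under the \emph{sign condition}
\begin{equation}\label{eq:sign}
g\in C(\overline\Omega\times\RR),\qquad sg(x,s)\geq0.
\end{equation}
The primitive $G(x,s)=\int_0^sg(x,\tau)\,d\tau$ is then nonnegative, and the energy is
\[
J(u)=\int_\Omega\Bigl(\frac12|D^mu|^2+G(x,u)-fu\Bigr)dx\in\RR\cup\{+\infty\},
\qquad u\in H_0^m(\Omega).
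\]
Here $D^ku$ is the full tensor of derivatives of order $k$.

A \emph{bounded solution} is a function $u\in H_0^m(\Omega)\cap L^\infty(\Omega)$ that satisfies the equation in the sense of distributions. By linear theory \cite[Theorems~2.19 and~2.20]{GGS}, it belongs to $W^{2m,q}(\Omega)$ for all $q<\infty$, and hence to $C^{2m-1}(\overline\Omega)$. If $f\in C^{\gamma}(\overline\Omega)$ with $0<\gamma<1$, and $g$ is $\gamma$-H\"older continuous on bounded subsets of $\overline\Omega\times\RR$, it belongs to $C^{2m,\gamma}(\overline\Omega)$. Classical solvability for H\"older data thus amounts to the existence of a bounded solution.

\medskip

Weak solutions exist under \eqref{eq:sign} alone; see Brezis and Browder \cite{BB}. For $m=1$ the maximum principle bounds them. For $m\geq2$ and $n>2m$, classical solutions have been obtained under additional hypotheses. The theory of von Wahl \cite{vW} and Luckhaus \cite{Luckhaus} covers growth up to the critical power $(n+2m)/(n-2m)$. Tomi \cite{Tomi} treated the biharmonic operator under monotonicity assumptions on $g$. Grunau and Sweers \cite{GS} allowed faster growth on one side, compensated by slower growth on the other, and found solutions that are classical in the interior. Schnieders and Sweers \cite{SS} obtained results of this kind up to the boundary. The question behind these works, whether \eqref{eq:sign} by itself is enough, has to our knowledge remained open, even for $\Delta^2u+g(u)=f$. A nonlinearity such as $g(s)=se^{s^2}\sin^2s$ satisfies none of the additional hypotheses. Related Liouville theorems in the whole space were proved by D'Ambrosio and Mitidieri \cite{DM}.

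\medskip

Since truncations of $u$ leave $H^m$ and the size of $g$ is unknown, one needs test functions for which the nonlinear term can be discarded because of its sign. Our starting point is the way Huang, Jiang and Zhou \cite{HJZ} did this in their uniqueness theorem for rupture solutions of $\Delta^2u=u^{-7}$ in $\RR^3\setminus\{0\}$. They pass to the cylinder, normalize by a weight that matches the borderline behavior at the ends, and compare the profile with its translates. The resulting identity is coercive, and the nonlinearity enters only through a term of favorable sign. We apply this scheme around an arbitrary point of $\Omega$, where the borderline behavior is that of a constant and the corresponding weight is $|x|^{2m-n}$.

Our first theorem places no restriction on the dependence of $g$ on $x$.

\begin{thm}\label{thm1}
\begin{enumerate}
\item[(i)] Suppose that $n\leq2m+2$ or $(m,n)=(2,7)$, and let $g$ satisfy \eqref{eq:sign}. Then $J$ attains its minimum, every minimizer is a bounded solution of \eqref{eq:P}, and every bounded solution satisfies
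\begin{equation}\label{eq:main}
\|u\|_{L^\infty(\Omega)}\leq C\|f\|_{L^\infty(\Omega)}
\end{equation}
with $C=C(m,n,\Omega)$. In particular, \eqref{eq:P} is classically solvable for H\"older data.
\item[(ii)] Suppose that $n\geq\max\{2m+3,9\}$. For every $\Omega$ there are $a,f\in C_c^\infty(\Omega)$ with $a\geq0$ such that, for $g(x,s)=a(x)\sinh s$, problem \eqref{eq:P} has no bounded solution and the unique minimizer of $J$ is unbounded. Given $N\in\mathbb N$, the same holds for $g(x,s)=a(x)|s|^{p-1}s$ and every sufficiently large $p$, with suitable $0\leq a\in C_c^N(\Omega)$ and $f\in C_c^\infty(\Omega)$.
\end{enumerate}
\end{thm}

For $m\geq3$, the sign condition therefore guarantees classical solvability if and only if $n\leq2m+2$.

For $n>2m$, part (i) is a short consequence of Maz'ya's theorem that $(-\Delta)^m$ is positive with the weight $|x|^{2m-n}$ in these dimensions \cite{Mazya1,Mazya2}. We have not seen this consequence recorded, and we include a proof of the inequality because its ingredients are needed later. Part (ii) superposes potentials of concentric shells with alternating signs. Its closest relative is the recent work of Li \cite{Li}, who used capacitary potentials to give counterexamples to Maz'ya's boundedness problem for the linear Dirichlet problem in irregular domains. In our examples the domain and the data are smooth, and the absorption term takes the place of the boundary.

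\medskip

The second theorem is our main result. It shows that the dimensional barrier of Theorem~\ref{thm1} is caused by the dependence on $x$. For $d:=n-2m>0$, define the \emph{phase function}
\begin{equation}\label{eq:Theta}
\Theta(\xi)=\sum_{j=0}^{m-1}\Bigl(\arctan\frac{2j+d}{\xi}-\arctan\frac{2j}{\xi}\Bigr),\qquad\xi>0.
\end{equation}

\begin{thm}\label{thm2}
Suppose that one of the following holds:
\[
\text{\rm(a)}\ \ m=2\text{ and $n$ is arbitrary};\qquad
\text{\rm(b)}\ \ m=3\text{ and }n\leq30;\qquad
\text{\rm(c)}\ \ n\leq2m+4.
\]
Let $g$ satisfy \eqref{eq:sign}. Assume that $g$ is independent of $x$ or, more generally, that for some $\Lambda\geq0$
\begin{equation}\label{eq:Lambda}
G\in C^1(\overline\Omega\times\RR),\qquad|\nabla_xG|\leq\Lambda G.
\end{equation}
Then $J$ attains its minimum, every minimizer is a bounded solution of \eqref{eq:P}, and every bounded solution satisfies \eqref{eq:main} with $C=C(m,n,\Omega,\Lambda)$. In particular, \eqref{eq:P} is classically solvable for H\"older data. The same conclusions hold for every pair $(m,n)$ with $n>2m$ such that $\Theta<\pi$ on $(0,\infty)$.
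\end{thm}

Thus the clamped problem $\Delta^2u+g(u)=f$ has a classical solution in every dimension and every smooth bounded domain, for every H\"older continuous $f$ and every locally H\"older continuous $g$ with $sg(s)\geq0$.

Outside Maz'ya's range, the weighted quadratic form is negative on some frequencies. We repair it with the infinitesimal difference between the cylindrical profile and its translates, that is, with the multiplier $-|x|^{2m-n}x\cdot\nabla u$. This multiplier detects the imaginary part of the symbol, which is positive as long as $\Theta<\pi$. It turns the nonlinearity into a positive multiple of $G$, so no monotonicity is required. It also produces a boundary integral, whose sign we correct by deforming the dilation field.

The combination of a weighted energy identity with a weighted Pohozaev identity was used by Mayboroda and Maz'ya \cite{MM} for the linear biharmonic equation in convex domains. The frequency argument is the one behind Popov's stability criterion in control theory \cite{Popov}.

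\begin{remark}
Condition \eqref{eq:Lambda} holds for $g=a(x)\beta(s)$ whenever $a\in C^1(\overline\Omega)$ is strictly positive. By Theorem~\ref{thm1}(ii), it cannot be omitted. For example, when $n\geq9$, the problem for $\Delta^2u+a(x)\sinh u=f$ with smooth data is always classically solvable if $a>0$ on $\overline\Omega$, but not always if $a\geq0$.
\end{remark}

\begin{remark}
Two cases are not decided here. Theorem~\ref{thm1} omits the single pair $(m,n)=(2,8)$, although Theorem~\ref{thm2} covers it under \eqref{eq:Lambda}. For $m\geq3$, Theorem~\ref{thm2} makes no assertion once $\Theta$ reaches $\pi$; for $m=3$ this first happens at $n=31$.
\end{remark}

Section~2 establishes the weighted inequalities and Theorem~\ref{thm1}(i). In Section~3 we construct the vector field and prove Theorem~\ref{thm2}. The examples of Theorem~\ref{thm1}(ii) occupy Section~4.

\section{Weighted inequalities and solvability in low dimensions}

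Until the end of Lemma~\ref{lem:coercive} we assume that $d=n-2m>0$, and we set
\[
W(x)=|x|^{-d},\qquad X_0(x)=W(x)\,x.
\]
Let $O$ be a bounded open set containing the origin. A vector field $X$, smooth on $\overline O\setminus\{0\}$, is called \emph{admissible} if $|D^kX|\leq C|x|^{1-d-k}$ for $0\leq k\leq m$. For $u\in H_0^m(O)$ of class $C^m$ near the origin, define
\begin{align*}
\cA(u)&=\int_O D^mu:D^m(Wu)\,dx,\qquad
\cN(u)=\sum_{j=1}^m\int_O|x|^{2j-n}|D^ju|^2\,dx,\\
\cB_X(u)&=\int_O\Bigl(\frac12(\dv X)|D^mu|^2-D^mu:[D^m,X\cdot\nabla]u\Bigr)dx.
\end{align*}
The commutator $[D^m,X\cdot\nabla]u=D^m(X\cdot\nabla u)-X\cdot\nabla D^mu$ is a sum of products of $D^kX$ and $D^{m+1-k}u$ with $1\leq k\leq m$. Hence all three forms involve only derivatives of $u$ of order at most $m$. Their coefficients are integrable near the origin and bounded away from it.

We first relate these forms to the operator. The second identity below is of Pohozaev--Pucci--Serrin type \cite{PS}.

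\begin{lem}\label{lem:green}
Let $O=\Omega$ be smooth and let $X$ be admissible. If $u\in H_0^m(\Omega)$ and $(-\Delta)^mu\in L^\infty(\Omega)$, then
\begin{align}
\int_\Omega Wu\,(-\Delta)^mu\,dx&=\cA(u),\label{eq:greenA}\\
-\int_\Omega(X\cdot\nabla u)(-\Delta)^mu\,dx&=\cB_X(u)+\frac12\int_{\partial\Omega}|D^mu|^2X\cdot\nu\,dS.\label{eq:greenB}
\end{align}
\end{lem}

\begin{proof}
We have $u\in W^{2m,q}(\Omega)$ for all $q<\infty$, so $u\in C^{m+1}(\overline\Omega)$. Let $\psi\in C^m(\overline\Omega\setminus\{0\})\cap W^{m,1}(\Omega)$ satisfy $D^j\psi=0$ on $\partial\Omega$ for $j\leq m-2$. Integrating by parts $m$ times, after mollifying $\psi$ near the origin, we obtain
\[
\int_\Omega\psi(-\Delta)^mu=\int_\Omega D^mu:D^m\psi-\int_{\partial\Omega}\partial_\nu D^{m-1}u:D^{m-1}\psi.
\]
The choice $\psi=Wu$ gives \eqref{eq:greenA}.

Now take $\psi=X\cdot\nabla u$. Since $D^ju=0$ on $\partial\Omega$ for $j\leq m-1$, on the boundary we have
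\[
D^{m-1}\psi=(X\cdot\nu)\,\partial_\nu D^{m-1}u,\qquad|\partial_\nu D^{m-1}u|=|D^mu|.
\]
The boundary integral therefore equals $\int_{\partial\Omega}|D^mu|^2X\cdot\nu$. Moreover,
\[
\int_\Omega D^mu:(X\cdot\nabla D^mu)=\frac12\int_{\partial\Omega}|D^mu|^2X\cdot\nu-\frac12\int_\Omega(\dv X)|D^mu|^2.
\]
The origin contributes nothing, because $\int_{\partial B_r}|X|=O(r^{2m})$. These formulas give \eqref{eq:greenB}.
\end{proof}

We next compute the symbol on the cylinder $\mathcal C=\RR\times\Sph$. For a spherical harmonic $Y$ of degree $\ell$, we have $-\Delta(r^zY)=(\ell-z)(\ell+n-2+z)r^{z-2}Y$. Iterating, with $t=\log r$, we get
\begin{equation}\label{eq:symbol}
r^{2m}(-\Delta)^m\bigl(v(t)Y\bigr)=\bigl(P_\ell(\partial_t)v\bigr)Y,\qquad
P_\ell(z)=\prod_{j=0}^{m-1}(\ell+2j-z)(\ell+2j+d+z).
\end{equation}
For $\xi>0$,
\begin{equation}\label{eq:phase}
P_\ell(-i\xi)=|P_\ell(-i\xi)|\,e^{i\Theta_\ell(\xi)},\qquad
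\Theta_\ell(\xi)=\sum_{j=0}^{m-1}\int_{\ell+2j}^{\ell+2j+d}\frac{\xi\,ds}{s^2+\xi^2}.
\end{equation}
The integrand decreases in $s$, so
\begin{equation}\label{eq:monotone}
0<\Theta_\ell\leq\Theta_0=\Theta.
\end{equation}
The function $\Theta$ is continuous, increases with $d$, and satisfies $\Theta(0+)=\pi/2$ and $\Theta(+\infty)=0$. Finally, define real even polynomials $R_\ell$ and $S_\ell$ by
\begin{equation}\label{eq:RS}
P_\ell(-i\xi)=P_\ell(0)+\xi^2R_\ell(\xi)+i\xi S_\ell(\xi).
\end{equation}
Note that $P_0(0)=0$ and $S_0(0)=d\prod_{j=1}^{m-1}2j(2j+d)>0$.

\begin{lem}\label{lem:phase}
We have $\Theta<\pi/2$ on $(0,\infty)$ if $d\leq2$ or $(m,n)=(2,7)$. We have $\Theta<\pi$ on $(0,\infty)$ if $m=2$, if $d\leq4$, or if $m=3$ and $n\leq30$.
\end{lem}

\begin{proof}
If $d\leq2$, the intervals $(2j,2j+d)$ are disjoint, so $\Theta<\int_0^\infty\xi(s^2+\xi^2)^{-1}ds=\pi/2$. If $d\leq4$, they cover each point at most twice, so $\Theta<\pi$. If $m=2$, the sum has two terms, each less than $\pi/2$.

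For $(m,n)=(2,7)$ we have $P_0(-i\xi)=i\xi(2+i\xi)(3-i\xi)(5-i\xi)$, whose real part is $\xi^4+\xi^2>0$. Since $0<\Theta<\pi$, it follows that $\Theta<\pi/2$.

For $m=3$ it suffices to consider $d=24$. Then
\[
S_0(\xi)=\operatorname{Re}\bigl[(2+i\xi)(4+i\xi)(24-i\xi)(26-i\xi)(28-i\xi)\bigr]
=24\,(3\xi^4-248\xi^2+5824).
\]
This is positive, since $248^2=61504<69888=12\cdot5824$. Thus $\sin\Theta>0$ on $(0,\infty)$, and $\Theta<\pi$ by continuity.
\end{proof}

For $(m,n)=(3,31)$ the same computation gives $S_0=75(\xi^4-95\xi^2+2088)$, which is negative at $\xi^2=47$. So the bound $n\leq30$ is exact for the condition $\Theta<\pi$.

Part (i) of the next lemma is Maz'ya's inequality. Part (ii) is the coercive estimate on which Theorem~\ref{thm2} rests.

\begin{lem}\label{lem:coercive}
Let $u\in H_0^m(O)$ be of class $C^m$ near the origin. There are constants $c,K>0$, depending only on $m$ and $n$, with the following properties.
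\begin{enumerate}
\item[(i)] If $\Theta\leq\pi/2$ on $(0,\infty)$, then $\cA(u)\geq c\,u(0)^2$.
\item[(ii)] If $\Theta<\pi$ on $(0,\infty)$, then $\cA(u)+K\cB_{X_0}(u)\geq c\bigl(u(0)^2+\cN(u)\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
Using a cutoff near the origin and mollification, we can approximate $u$ by functions in $C_c^\infty(O)$, both in $H^m(O)$ and in $C^m$ on a fixed ball around the origin. All the terms pass to the limit. We may therefore assume that $u\in C_c^\infty(\RR^n)$.

\medskip
\emph{Step 1: two identities on the cylinder.}
Write
\[
v(t,\theta)=u(e^t\theta)=\sum_Yv_Y(t)Y(\theta),
\]
where $Y$ runs over a real orthonormal basis of spherical harmonics and $\ell$ denotes the degree of $Y$. Each $v_Y$ vanishes for large $t$, and its derivatives decay exponentially as $t\to-\infty$. For $\ell\geq1$, so does $v_Y$ itself. For $\ell=0$, we have $v_Y(-\infty)^2=|\Sph|\,u(0)^2$. Let $w_Y$ be the unitary Fourier transform of $v_Y'$.

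We have $W\,dx=r^{2m}\,dt\,d\theta$ and $x\cdot\nabla u=v_t$. Lemma~\ref{lem:green}, applied in a large ball, and \eqref{eq:symbol} give
\[
\cA(u)=\sum_Y\int_\RR v_Y\,P_\ell(\partial_t)v_Y\,dt,\qquad
\cB_{X_0}(u)=-\sum_Y\int_\RR v_Y'\,P_\ell(\partial_t)v_Y\,dt.
\]
By \eqref{eq:RS},
\[
P_\ell(\partial_t)=P_\ell(0)-\partial_t^2R_\ell(i\partial_t)-\partial_tS_\ell(i\partial_t).
\]
For $k\geq1$, the integrals of $v_Yv_Y^{(2k+1)}$ and $v_Y'v_Y^{(2k)}$ vanish, while $\int v_Yv_Y'=-\frac12v_Y(-\infty)^2$. Since $P_0(0)=0$, Plancherel's theorem yields
\begin{align}
\cA(u)&=\frac12S_0(0)|\Sph|\,u(0)^2+\sum_{Y:\,\ell\geq1}P_\ell(0)\int_\RR v_Y^2\,dt+\sum_Y\int_\RR R_\ell|w_Y|^2\,d\xi,\label{eq:A}\\
\cB_{X_0}(u)&=\sum_Y\int_\RR S_\ell|w_Y|^2\,d\xi.\label{eq:B}
\end{align}
For $\ell\geq1$ we have $|w_Y|=|\xi||\widehat{v_Y}|$. Hence, for every $\ell\geq0$, the total contribution of $Y$ to the two sums in \eqref{eq:A} is
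\[
\int_\RR\xi^{-2}\operatorname{Re}P_\ell(-i\xi)\,|w_Y|^2\,d\xi.
\]
If $\Theta\leq\pi/2$, this is nonnegative by \eqref{eq:phase} and \eqref{eq:monotone}. This proves (i).

\medskip
\emph{Step 2: bounds for the symbol.}
Assume that $\Theta<\pi$. The limits of $\Theta$ at $0$ and $+\infty$ show that $\Theta_*:=\sup\Theta<\pi$. Put $\rho=1+\ell^2+\xi^2$ and let $\xi>0$.

The term $j=0$ of $\Theta_\ell$ is the argument of $(\ell+i\xi)(\ell+d-i\xi)$, a number with imaginary part $d\xi$. An angle is at least its sine, so
\[
\Theta_\ell(\xi)\geq\frac{d\,\xi}{|\ell+i\xi|\,|\ell+d-i\xi|}.
\]
Each of the $2m-2$ factors of $P_\ell(-i\xi)$ with $j\geq1$ has modulus at least $\rho^{1/2}$. Therefore $|P_\ell(-i\xi)|\,\Theta_\ell(\xi)\geq d\,\xi\rho^{m-1}$. By \eqref{eq:monotone}, $\sin\Theta_\ell\geq\Theta_\ell\sin\Theta_*/\Theta_*$. We conclude that
\[
S_\ell(\xi)\geq\frac{d\sin\Theta_*}{\Theta_*}\,\rho^{m-1}\qquad(\ell\geq0,\ \xi\in\RR).
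\]
On the other hand, $R_\ell(\xi)$ is a polynomial in $(\ell,\xi)$ of total degree at most $2m-2$, so $|R_\ell|\leq C\rho^{m-1}$. We can thus fix $K=K(m,n)>0$ such that
\begin{equation}\label{eq:popov}
R_\ell(\xi)+KS_\ell(\xi)\geq\rho^{m-1}\qquad(\ell\geq0,\ \xi\in\RR).
\end{equation}

\medskip
\emph{Step 3: coercivity.}
For $\ell\geq1$ we have $P_\ell(0)\geq\ell^{2m}$. Distinguishing the cases $|\xi|\leq\ell$ and $|\xi|>\ell$, we find
\[
P_\ell(0)+\xi^2\rho^{m-1}\geq3^{-m}\rho^m.
\]
Let $\bar v(t)$ be the spherical mean of $v$. Then \eqref{eq:A}--\eqref{eq:popov} and the spectral description of Sobolev norms on $\mathcal C$ give
\[
\cA(u)+K\cB_{X_0}(u)\geq c\Bigl(u(0)^2+\|v-\bar v\|_{H^m(\mathcal C)}^2+\|\bar v'\|_{H^{m-1}(\RR)}^2\Bigr).
\]
The last two terms control $\sum_{j=1}^m\|\nabla_{\mathcal C}^jv\|_{L^2(\mathcal C)}^2$. Since $|x|^j|D^ju|\leq C\sum_{k=1}^j|\nabla_{\mathcal C}^kv|$ for $j\geq1$ and $|x|^{-n}dx=dt\,d\theta$, they control $\cN(u)$. This proves (ii).
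\end{proof}

From now on the dimension is again arbitrary. Testing \eqref{eq:P} with a bounded solution $u$ and using \eqref{eq:sign} and Poincar\'e's inequality, we obtain
\begin{equation}\label{eq:energy}
\|u\|_{H^m(\Omega)}\leq C(m,n,\Omega)\,\|f\|_\infty.
\end{equation}
The following lemma reduces both existence statements to the a priori estimate.

\begin{lem}\label{lem:existence}
Let $\mathcal G$ be either the class of all $g$ satisfying \eqref{eq:sign}, or the class of all $g$ satisfying \eqref{eq:sign} and \eqref{eq:Lambda} with a fixed $\Lambda$. Suppose that \eqref{eq:main} holds, with one constant $C$, for all bounded solutions and all $g\in\mathcal G$. Then, for every $g\in\mathcal G$, the functional $J$ attains its minimum and every minimizer is a bounded solution.
\end{lem}

\begin{proof}
Fix $M>C\|f\|_\infty$. Choose an even $\chi\in C_c^\infty(\RR)$, nonincreasing on $[0,\infty)$, with $\chi=1$ on $[-M,M]$. The function $g_M(x,s)=\chi(s)g(x,s)$ is bounded and satisfies \eqref{eq:sign}. Its primitive satisfies $0\leq G_M\leq G$, with $G_M=G$ for $|s|\leq M$. Also,
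\[
G_M(x,s)=\chi(s)G(x,s)-\int_0^s\chi'(\tau)G(x,\tau)\,d\tau.
\]
This expresses $G_M(x,s)$ as an integral of $G(x,\cdot)$ against a nonnegative measure independent of $x$. Thus \eqref{eq:Lambda} is inherited by $G_M$, and $g_M\in\mathcal G$.

The corresponding energy $J_M\leq J$ is differentiable, coercive and weakly lower semicontinuous, so it has a minimizer. Any minimizer $u$ of $J_M$ has $(-\Delta)^mu\in L^\infty$, and hence is a bounded solution of the truncated problem. By hypothesis $|u|<M$. Consequently $u$ solves \eqref{eq:P} and
\[
J(u)=\min J_M\leq\inf J,
\]
so $u$ minimizes $J$. Conversely, if $u_*$ minimizes $J$, then $J_M(u_*)\leq J(u_*)=\min J_M$. Thus $u_*$ minimizes $J_M$, and it is a bounded solution by what we have just shown.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}\textup{(i)}]
By Lemma~\ref{lem:existence}, it is enough to prove \eqref{eq:main}. For $n<2m$ this follows from \eqref{eq:energy} and the Sobolev embedding. Otherwise, let $u$ be a bounded solution and move an arbitrary point of $\Omega$ to the origin. The constants below do not depend on this point.

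If $n>2m$, then Lemmas~\ref{lem:green}--\ref{lem:coercive} and \eqref{eq:sign} give
\[
c\,u(0)^2\leq\cA(u)=\int_\Omega Wu\bigl(f-g(x,u)\bigr)dx\leq C\|f\|_\infty\|u\|_\infty.
\]
Taking the supremum over the base point proves \eqref{eq:main}.

If $n=2m$, we add one variable. Let $\widetilde u(x,y)=u(x)\eta(y)$, where $\eta\in C_c^\infty(-1,1)$ equals $1$ on $[-\frac12,\frac12]$. In $\RR^{2m+1}$ we have $d=1$, so Lemma~\ref{lem:coercive}(i) applies with $O=\Omega\times(-1,1)$ and $W=(|x|^2+y^2)^{-1/2}$. The integration by parts leading to \eqref{eq:greenA} remains valid, because $\eta$ has compact support. Hence
\[
c\,u(0)^2\leq\int_OW\eta^2u(-\Delta_x)^mu+\sum_{k=1}^m(-1)^k\binom mk\int_OW\eta\,\eta^{(2k)}u\,(-\Delta_x)^{m-k}u.
\]
The first integral is at most $C\|f\|_\infty\|u\|_\infty$. The others are supported in $\{|y|\geq\frac12\}$, where the derivatives of $W$ are bounded. After $m-k$ integrations by parts in $x$, they are bounded by $C\|u\|_{H^m}^2$. By \eqref{eq:energy},
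\[
\|u\|_\infty^2\leq C\|f\|_\infty\|u\|_\infty+C\|f\|_\infty^2,
\]
and \eqref{eq:main} follows.
\end{proof}

\section{Solvability beyond weighted positivity}

To apply Lemma~\ref{lem:coercive}(ii), we need a multiplier $X\cdot\nabla u$ for which both the nonlinear term and the boundary term have the right sign. The field $X_0$ has positive divergence, but it may point into $\Omega$ on part of the boundary. We correct it by a field that is less singular at the origin.

\begin{lem}\label{lem:field}
Let $n>2m$, $\Lambda\geq0$ and $0\in\Omega$. There is an admissible field $X$ such that
\begin{gather}
X\cdot\nu\geq0\ \text{ on }\partial\Omega,\qquad\dv X\geq\Lambda|X|\ \text{ in }\Omega\setminus\{0\},\label{eq:Xsign}\\
|X|\leq C|x|^{1-d},\qquad|D^k(X-X_0)|\leq C|x|^{2-d-k}\quad(1\leq k\leq m).\label{eq:Xsize}
\end{gather}
The constant $C$ depends on $m,n,\Lambda$ and $\Omega$, but not on the position of the origin in $\Omega$.
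\end{lem}

\begin{proof}
Let $h\in C^\infty(\overline\Omega)$ solve $\Delta h=1$ in $\Omega$ with $h=0$ on $\partial\Omega$. By Hopf's lemma, $\partial_\nu h>0$ on $\partial\Omega$. Moreover,
\[
\dv\bigl(e^{\Lambda^2h}\nabla h\bigr)-\Lambda\bigl|e^{\Lambda^2h}\nabla h\bigr|
=e^{\Lambda^2h}\bigl(1-\Lambda|\nabla h|+\Lambda^2|\nabla h|^2\bigr)\geq\frac34e^{\Lambda^2h}.
\]
A large multiple $Z$ of $e^{\Lambda^2h}\nabla h$ therefore satisfies
\begin{equation}\label{eq:Z}
Z\cdot\nu\geq1\ \text{ on }\partial\Omega,\qquad\dv Z-\Lambda|Z|\geq1\ \text{ in }\Omega.
\end{equation}
The construction of $Z$ does not involve the origin.

The domain satisfies a uniform exterior ball condition with some radius $r_*>0$. For $x\in\partial\Omega$, the origin lies outside the ball of radius $r_*$ centered at $x+r_*\nu$. Expanding $|x+r_*\nu|^2\geq r_*^2$, we get
\[
x\cdot\nu\geq-b|x|^2\ \text{ on }\partial\Omega,\qquad b=\frac1{2r_*}.
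\]
Hence $X_1=X_0+b|x|^2WZ$ satisfies $X_1\cdot\nu\geq0$ on $\partial\Omega$. Since $\dv X_0=2mW$, we also have
\[
\dv X_1-\Lambda|X_1|\geq W\,(2m-C_1|x|)\qquad\text{in }\Omega\setminus\{0\}.
\]
The right-hand side is nonnegative for $|x|\leq2m/C_1$. In the rest of $\Omega$ it is bounded below by some $-C_2$ with $C_2>0$. By \eqref{eq:Z}, the field
\[
X=X_0+b|x|^{2-d}Z+C_2Z
\]
satisfies \eqref{eq:Xsign}. The bounds \eqref{eq:Xsize} and admissibility follow from $d\geq1$ and $|x|\leq\operatorname{diam}\Omega$.
\end{proof}

\begin{lem}\label{lem:apriori}
Let $n>2m$ and $\Theta<\pi$ on $(0,\infty)$. If $g$ satisfies \eqref{eq:sign} and \eqref{eq:Lambda}, then every bounded solution of \eqref{eq:P} satisfies \eqref{eq:main} with $C=C(m,n,\Omega,\Lambda)$.
\end{lem}

\begin{proof}
Move an arbitrary point of $\Omega$ to the origin. Take $K$ from Lemma~\ref{lem:coercive}(ii) and $X$ from Lemma~\ref{lem:field}. All constants below are independent of $g$, $f$, $u$ and the base point.

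\medskip
\emph{Step 1: the nonlinear terms.}
By \eqref{eq:sign}, $\int_\Omega Wu\,g(x,u)\geq0$. The function $x\mapsto G(x,u(x))$ belongs to $C^1(\overline\Omega)$ and vanishes on $\partial\Omega$. Its gradient is $g(x,u)\nabla u+(\nabla_xG)(x,u)$. Integrating by parts, again with no contribution from the origin, we obtain
\begin{align*}
-\int_\Omega g(x,u)\,X\cdot\nabla u
&=\int_\Omega\bigl(G(x,u)\dv X+X\cdot(\nabla_xG)(x,u)\bigr)\\
&\geq\int_\Omega G(x,u)\bigl(\dv X-\Lambda|X|\bigr)\geq0.
\end{align*}
Now multiply the equation by $Wu-KX\cdot\nabla u$ and apply Lemma~\ref{lem:green}. The two nonlinear terms are nonnegative, and so is the boundary integral, by \eqref{eq:Xsign}. Dropping them gives
\[
\cA(u)+K\cB_X(u)\leq\int_\Omega f\,(Wu-KX\cdot\nabla u).
\]
The form $\cB_X$ is linear in $X$. Lemma~\ref{lem:coercive}(ii) therefore yields
\begin{equation}\label{eq:key}
c\bigl(u(0)^2+\cN(u)\bigr)\leq K|\cB_{X-X_0}(u)|+\|f\|_\infty\int_\Omega\bigl(W|u|+K|X||\nabla u|\bigr).
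\end{equation}
This inequality no longer involves $g$.

\medskip
\emph{Step 2: the error terms.}
Use \eqref{eq:Xsize} with $j=m+1-k$, and note that $2-d-k=1+m+j-n$. This gives
\[
|\cB_{X-X_0}(u)|\leq C\sum_{j=1}^m\int_\Omega|x|^{1+m+j-n}|D^mu||D^ju|
\leq C\sum_{j=1}^m\int_\Omega|x|\cdot|x|^{2j-n}|D^ju|^2.
\]
Split the last integrals at $|x|=\delta$. By \eqref{eq:energy},
\[
|\cB_{X-X_0}(u)|\leq C\delta\,\cN(u)+C_\delta\|f\|_\infty^2.
\]
Next, $\int_\Omega W|u|\leq C\|u\|_\infty$. By the Cauchy--Schwarz inequality,
\[
\int_\Omega|X||\nabla u|\leq C\Bigl(\int_\Omega|x|^{2-n}|\nabla u|^2\Bigr)^{1/2}\Bigl(\int_\Omega|x|^{4m-n}\Bigr)^{1/2}\leq C\,\cN(u)^{1/2}.
\]

\medskip
\emph{Step 3: conclusion.}
The quantity $\cN(u)$ is finite because $u\in C^m(\overline\Omega)$. Choosing $\delta$ small and using Young's inequality, we absorb it into the left-hand side of \eqref{eq:key}. We are left with
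\[
u(0)^2\leq C\|f\|_\infty^2+C\|f\|_\infty\|u\|_\infty.
\]
The base point was arbitrary, so $u(0)^2$ may be replaced by $\|u\|_\infty^2$. This implies \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
If $g$ is independent of $x$, then \eqref{eq:Lambda} holds with $\Lambda=0$. The case $n\leq2m$ is contained in Theorem~\ref{thm1}(i). If $n>2m$, each of (a), (b) and (c) implies $\Theta<\pi$ by Lemma~\ref{lem:phase}. Lemma~\ref{lem:apriori} then gives \eqref{eq:main}, and Lemma~\ref{lem:existence} gives the assertions about minimizers.
\end{proof}

\section{Self-similar constructions and sharpness examples}

Throughout this section, $n\geq\max\{2m+3,9\}$ and $d=n-2m$. The examples rest on the following observation. Suppose that a potential carried by a sphere is used to bring a constant background down to zero on that sphere. If the potential is more than twice as large at the center as on the sphere, the background reappears at the center with the opposite sign and a larger modulus. We repeat this on a geometric sequence of scales.

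\begin{lem}\label{lem:sphere}
For $e\in\Sph$, the mean value $\sigma(m,n)$ of $|e-\theta|^{2m-n}$ over $\theta\in\Sph$ satisfies
\[
\sigma(m,n)=\prod_{j=1}^{m-1}\frac{8j-4}{n+2j-2}<\frac12.
\]
\end{lem}

\begin{proof}
Under the normalized surface measure, $s=|e-\theta|^2/4$ has density proportional to $(s(1-s))^{(n-3)/2}$ on $(0,1)$. Euler's beta integral gives
\[
\sigma(m,n)=2^{2m-n}\,\frac{\Gamma(m-\frac12)\,\Gamma(n-1)}{\Gamma(\frac{n-1}2)\,\Gamma(\frac n2+m-1)}.
\]
By the duplication formula, this expression equals $1$ at $m=1$. It is multiplied by $(8m-4)/(n+2m-2)$ when $m$ is replaced by $m+1$. This proves the product formula, which decreases in $n$.

For $m=2$ we get $\sigma=4/n<1/2$, since $n\geq9$. For $m\geq3$ it suffices to consider $n=2m+3$. We have $\sigma(3,9)=16/33<1/2$, and
\[
\frac{\sigma(m+1,2m+5)}{\sigma(m,2m+3)}=\frac{(8m-4)(2m+3)}{(4m+1)(4m+3)}=\frac{16m^2+16m-12}{16m^2+16m+3}<1.\qedhere
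\]
\end{proof}

\begin{lem}\label{lem:profile}
There are $\delta,\varepsilon\in(0,1)$, $\alpha\in(0,d/2)$ and radial functions $U\in C^\infty(\RR^n\setminus\{0\})$ and $0\leq\mu\in C_c^\infty(\RR^n)$ with the following properties. Put $\lambda=\varepsilon^{-\alpha}$ and $\Sigma=\{1-\delta\leq|x|\leq1+\delta\}$. The shells $\varepsilon^k\Sigma$, $k\in\mathbb Z$, are disjoint, $\mu$ is supported in the interior of $\Sigma$, $U<0$ on $\Sigma$, and for $x\neq0$
\begin{equation}\label{eq:U}
U(\varepsilon x)=-\lambda U(x),\qquad
(-\Delta)^mU(x)=\sum_{k\in\mathbb Z}(-\lambda)^k\varepsilon^{-2mk}\mu(\varepsilon^{-k}x).
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:sphere}, we can choose first $\delta$ and then $\lambda>1$ so that
\[
\sigma':=\Bigl(\frac{1+\delta}{1-\delta}\Bigr)^d\sigma(m,n)<\frac1{1+\lambda}.
\]
Take a nonzero, smooth, radial $\mu\geq0$ supported in the interior of $\Sigma$. Let $V=c_{m,n}|\cdot|^{-d}*\mu$ be its Riesz potential, where $c_{m,n}>0$ is such that $(-\Delta)^mV=\mu$. Multiplying $\mu$ by a constant, we arrange that $V(0)=1$. The function $V$ is smooth and satisfies $|D^jV|\leq C_j(1+|x|)^{-d-j}$.

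Let $r,s\in[1-\delta,1+\delta]$. Since
\[
|re-s\theta|^2=(r-s)^2+rs|e-\theta|^2\geq(1-\delta)^2|e-\theta|^2,
\]
the mean of $|re-s\theta|^{-d}$ over $\theta$ is at most $(1-\delta)^{-d}\sigma(m,n)$. At the center we have $|s\theta|^{-d}\geq(1+\delta)^{-d}$. Therefore $V\leq\sigma'$ on $\Sigma$.

For $\varepsilon$ so small that $\lambda\varepsilon^d<1$, define
\[
U(x)=\sum_{k\in\mathbb Z}(-\lambda)^kV(\varepsilon^{-k}x).
\]
On compact subsets of $\RR^n\setminus\{0\}$, any fixed derivative of the $k$th term is $O(\lambda^k)$ as $k\to-\infty$ and $O((\lambda\varepsilon^d)^k)$ as $k\to+\infty$. Hence $U$ is smooth away from the origin and satisfies \eqref{eq:U}.

Now let $\varepsilon\to0$. Uniformly on $\Sigma$, the sum over $k\geq1$ tends to zero, while the sum over $k\leq-1$ tends to
\[
V(0)\sum_{j\geq1}(-\lambda)^{-j}=-\frac1{1+\lambda}.
\]
Thus $U\leq\sigma'-(1+\lambda)^{-1}+o(1)<0$ on $\Sigma$ for small $\varepsilon$. We fix such an $\varepsilon$, small enough that the shells are disjoint and $\alpha=\log\lambda/\log(1/\varepsilon)<d/2$.
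\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}\textup{(ii)}]
Let $\beta(s)=\sinh s$ or $\beta(s)=|s|^{p-1}s$. The scaling relation in \eqref{eq:U} shows that $U$ is unbounded near the origin and that
\begin{equation}\label{eq:Ubounds}
|D^jU(x)|\leq C_j|x|^{-\alpha-j}\qquad(j\geq0).
\end{equation}

\emph{Step 1: the data.}
We may assume that $0\in\Omega$. Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ on a ball $B_r$, and choose $k_0\geq0$ with $\varepsilon^{k_0}\Sigma\subset B_r$. Set $u=\chi U$. Since $2(\alpha+m)<n$, \eqref{eq:Ubounds} gives $u\in H_0^m(\Omega)$. Define
\[
a(\varepsilon^ky)=\frac{\lambda^k\varepsilon^{-2mk}\mu(y)}{\beta\bigl(\lambda^k|U(y)|\bigr)}\qquad(y\in\Sigma,\ k\geq k_0),
\]
and $a=0$ elsewhere. Then $a\geq0$, and $a$ is smooth away from the origin.

Recall that $|U|\geq c>0$ on $\Sigma$. For $\beta=\sinh$, we have $|D^ja|\leq C_j^{\,k+1}e^{-c\lambda^k}$ on $\varepsilon^k\Sigma$. All derivatives of $a$ thus vanish to infinite order at the origin, and $a\in C_c^\infty(\Omega)$. For the power nonlinearity, we have $|D^ja|\leq C_j|x|^{\alpha(p-1)-2m-j}$. Hence $a\in C_c^N(\Omega)$ as soon as $\alpha(p-1)>2m+N$.

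For $y\in\Sigma$ we have $U(\varepsilon^ky)=-(-\lambda)^k|U(y)|$. Since $\beta$ is odd, \eqref{eq:U} shows that
\begin{equation}\label{eq:shell}
a\beta(u)=-(-\Delta)^mU\qquad\text{on }\varepsilon^k\Sigma,\quad k\geq k_0.
\end{equation}
Between these shells, both sides vanish. Consequently, the function
\[
f:=(-\Delta)^mu+a\beta(u),
\]
which is smooth on $\Omega\setminus\{0\}$, vanishes in a punctured neighborhood of the origin. With $f(0)=0$, it belongs to $C_c^\infty(\Omega)$.

\medskip
\emph{Step 2: minimality.}
By \eqref{eq:Ubounds} and \eqref{eq:shell}, $|a\beta(u)|\leq C|x|^{-\alpha-2m}$. Since $n>2m$, the Hardy--Rellich inequality gives, for $\varphi\in H_0^m(\Omega)$,
\[
\int_\Omega|a\beta(u)\varphi|\leq C\Bigl(\int_\Omega|x|^{-2\alpha-2m}\Bigr)^{1/2}\Bigl(\int_\Omega\frac{\varphi^2}{|x|^{2m}}\Bigr)^{1/2}\leq C\|D^m\varphi\|_{L^2}.
\]
The space $C_c^\infty(\Omega\setminus\{0\})$ is dense in $H_0^m(\Omega)$, again because $n>2m$. It follows that
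\begin{equation}\label{eq:weak}
\int_\Omega\bigl(D^mu:D^m\varphi+a\beta(u)\varphi\bigr)=\int_\Omega f\varphi\qquad\text{for all }\varphi\in H_0^m(\Omega).
\end{equation}
The primitive $G(x,\cdot)$ of $a(x)\beta$ is convex, and $0\leq G(x,u)\leq a\beta(u)u\in L^1(\Omega)$. Thus $J(u)$ is finite, and \eqref{eq:weak} implies
\[
J(u+\varphi)\geq J(u)+\frac12\int_\Omega|D^m\varphi|^2\qquad\text{for all }\varphi\in H_0^m(\Omega).
\]
So the unbounded function $u$ is the unique minimizer of $J$.

A bounded solution of \eqref{eq:P} would also satisfy \eqref{eq:weak}. By the same convexity argument it would minimize $J$, and hence equal $u$. Therefore no bounded solution exists.
\end{proof}

\end{document}
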